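\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{ytableau}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{qu}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sg}{\mathfrak{S}}

\begin{document}

\title[On the free LAnKe and skew Specht modules]{On the free LAnKe and skew Specht modules: a short proof of a theorem of Maliakas and Stergiopoulou}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A LAnKe, or Filippov algebra, is an $n$-ary analogue of a Lie algebra. Maliakas and Stergiopoulou proved that the multilinear component with $k$ brackets of the free LAnKe is a quotient of an explicit skew Specht module. They deduced that for $n\ge k$ all its irreducible summands have at least $k$ columns, answering a question of Friedmann, Hanlon, Stanley and Wachs. The question was also answered by Friedmann, Hanlon and Wachs. We give a short, elementary and self-contained proof of both statements. It rests on one fact: a word with two brackets vanishes when it is antisymmetrized over any $n+1$ of its arguments. Every Garnir relation of the skew shape is an instance of this fact.
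\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In 1985, Filippov \cite{Fi} extended the notion of a Lie algebra to brackets with $n$ arguments. The multilinear components of the resulting free algebras are representations of symmetric groups, and for $n=2$ they are the classical Lie representations. For the history of these algebras and their role in physics, see \cite{AI, FHSW}.

Throughout, $\mathbb{K}$ is a field of characteristic zero and $n\ge2$. A \textit{LAnKe} (\textit{Lie algebra of the $n$th kind}, or \textit{Filippov algebra}) is a vector space over $\mathbb{K}$ with a skew-symmetric $n$-linear bracket for which the generalized Jacobi identity
\begin{equation}\label{GJI}
[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]=\sum_{i=1}^n[x_1,\dots,x_{i-1},[x_i,y_1,\dots,y_{n-1}],x_{i+1},\dots,x_n]
\end{equation}
holds. In view of skew symmetry, (\ref{GJI}) says that fixing any $n-1$ arguments of the bracket yields a derivation.

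Put $m=(n-1)k+1$ and $[m]=\{1,\dots,m\}$. In the free LAnKe on $[m]$, let $\Lie_n(m)$ be the span of the bracketed words that use every letter exactly once. These words have $k$ brackets. The symmetric group $\Sg_m$ acts on $\Lie_n(m)$ by permuting the letters, and this representation is denoted by $\rho_{n,k}$. We write $S^\nu$ for the Specht module of a partition $\nu$.

\subsection{Motivation}
Friedmann, Hanlon, Stanley and Wachs proved that $\rho_{n,2}\simeq S^{(2^{n-1},1)}$ \cite[Theorem 1.3]{FHSW}, and the decomposition of $\rho_{n,3}$ was established in \cite{FHW, MS1}. For arbitrary $k$, Friedmann, Hanlon and Wachs \cite[Theorem 1.5]{FHW} showed that
\begin{equation}\label{dec}
\rho_{n,k}\simeq\beta_{n,k}\oplus\gamma_{n,k}.
\end{equation}
Here $\beta_{n,k}$ arises from $\rho_{n-1,k}$ by placing a new row of length $k$ above the diagram of every irreducible summand (with $\rho_{1,k}=S^{(1)}$), while $\gamma_{n,k}$ is the sum of the irreducible summands of $\rho_{n,k}$ with fewer than $k$ columns.

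\begin{qu}[{\cite[Question 4.1]{FHSW}}]\label{qu}
Is $\gamma_{n,k}$ zero whenever $n\ge k$?
\end{qu}

The case $k=1$ is trivial, so we assume from now on that $k\ge2$. We know of two proofs that the answer is yes. The proof of Friedmann, Hanlon and Wachs \cite[Theorem 1.4]{FHW} develops two kinds of Specht modules attached to trees and uses the spectrum of an operator on induction products. Maliakas and Stergiopoulou \cite[Theorem 6.1]{MS2} prove the stronger statement that, for all $n$ and $k$, the module $\Lie_n(m)$ is a quotient of the skew Specht module of shape
\begin{equation}\label{beta}
\beta(n,k):=(k^{n-1},k-1,k-2,\dots,1)/(k-1,k-2,\dots,2),
\end{equation}
which they also denote by $\alpha(n,k)'$. To do so, they derive an identity for consecutive brackets and transfer it to divided power modules of the general linear group, by means of the Schur functor and a duality functor. There they compare it with the relations of a skew Weyl module, using an eigenvalue computation and a result of \cite{MMS}.

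\subsection{Results}
We give a direct proof of the full theorem of Maliakas and Stergiopoulou, see Theorem \ref{main}. As in \cite{MS2}, the columns of a tableau of shape $\beta(n,k)$ are read as the successive brackets of a word. For example, when $n=3$ and $k=4$,
\[
\ytableausetup{boxsize=1.2em,centertableaux}
\begin{ytableau}
\none&\none&\none&8\\
\none&\none&6&9\\
1&4&7\\
2&5\\
3
\end{ytableau}
\quad\longmapsto\quad[[[[1,2,3],4,5],6,7],8,9].
\]
Any two adjacent columns of $\beta(n,k)$ together occupy exactly $n$ rows. So the Garnir relations of this shape all have the same form: they antisymmetrize $n+1$ entries taken from two adjacent columns. On the other side, a word with two brackets is killed by antisymmetrizing any $n+1$ of its arguments. Hence the Garnir relations hold in $\Lie_n(m)$ as they stand, and no second presentation of the skew Specht module is needed.

The proof uses no representations of the general linear group, no eigenvalue computations, and neither Pieri's rule nor the Littlewood--Richardson rule. It does not depend on (\ref{dec}) or on the known case $k=2$.

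\begin{remark}
The shape $\beta(n,k)$ and the map displayed above are due to Maliakas and Stergiopoulou. The auxiliary statements in Sections 2 and 3 are known, or follow at once from known results, and are credited where they appear. We prove all of them so that the argument can be checked from the definitions. Our contribution is the observation that the two-bracket identity already gives the Garnir relations for \textit{every} pair of adjacent columns, together with a quick proof of that identity.
\end{remark}

Section 2 recalls two classical facts on skew Specht modules. Section 3 establishes the two-bracket identity and a spanning set for $\Lie_n(m)$. The theorem is proved in Section 4.

\section{Preliminaries}
This section contains only standard material on symmetric groups. A reader familiar with Garnir relations needs only the statements.

\subsection{Antisymmetrizers and skew Specht modules}
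For a finite set $Z$ of letters, let $\Sg_Z$ be the group of permutations of $Z$, acting trivially on all other letters, and put
\[
a_Z:=\sum_{\sigma\in\Sg_Z}\sgn(\sigma)\sigma.
\]
If $\tau\in\Sg_Z$ is a transposition, then $a_Z\tau=-a_Z$. In particular, $a_Z$ kills every vector fixed by $\tau$.

Let $\delta$ be a skew diagram with $m$ cells, drawn in the English convention. A \textit{tableau} $T$ of shape $\delta$ is a bijective filling of the cells by $[m]$. It is \textit{standard} if its rows and columns are increasing. Let $C_T\subseteq\Sg_m$ be the column stabilizer of $T$, and let $\{T\}$ be its \textit{row tabloid}, that is, the class of $T$ up to rearrangement within rows. In the permutation module with basis the row tabloids, the elements
\[
e_T:=\sum_{\sigma\in C_T}\sgn(\sigma)\{\sigma T\}
\]
satisfy $e_{\pi T}=\pi e_T$ for $\pi\in\Sg_m$. Their span is the \textit{skew Specht module} $S^\delta$ \cite{JP}. This agrees with the definition in \cite{MS2}. Indeed, $T\mapsto e_T$ is the multilinear part of the map, from exterior powers on the columns to symmetric powers on the rows, whose image is the skew Schur module \cite[Definition II.1.3]{ABW}.

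The next lemma is the usual pigeonhole argument, cf.\ \cite[Section 4]{Ja}.

\begin{lemma}\label{longrow}
If $\delta$ has a row with $k$ cells and $S^\nu$ occurs in $S^\delta$, then $\nu$ has at least $k$ columns.
\end{lemma}
\begin{proof}
Let $U$ be a tableau of shape $\nu$ and let $b=\sum_{\sigma\in C_U}\sgn(\sigma)\sigma$. Then $be_U=|C_U|e_U\ne0$, so $bS^\delta\ne0$. Suppose $\nu$ has fewer than $k$ columns. In any row tabloid of shape $\delta$, two entries of the given row then lie in the same column of $U$. Their transposition $\tau$ fixes the tabloid and satisfies $b\tau=-b$. Thus $b$ kills every row tabloid of shape $\delta$, a contradiction.
\end{proof}

\subsection{A presentation of skew Specht modules}
We state the classical presentation by Garnir relations for the shapes that concern us. See \cite{JP} and \cite[Theorem II.2.16]{ABW} for skew shapes in general. The proof is the textbook one \cite[Sections 7 and 8]{Ja}.

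\begin{proposition}\label{garnir}
Suppose that any two adjacent columns of $\delta$ together occupy exactly $n$ rows. Let $F^\delta$ be the vector space with basis the tableaux of shape $\delta$. Then the kernel of the map $F^\delta\to S^\delta$, $T\mapsto e_T$, is spanned by the following elements:
\begin{enumerate}
\item[\textup{(G1)}] $T+\tau T$, where $\tau$ transposes two entries in a column of $T$;
\item[\textup{(G2)}] $a_ZT$, where $Z$ is a set of $n+1$ entries taken from two adjacent columns of $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R$ be the span of these elements. Clearly (G1) maps to zero. So does (G2): for each $\sigma\in C_T$, two elements of $Z$ share a row of $\sigma T$, whence $a_Z\{\sigma T\}=0$. It now suffices to show that the standard tableaux span $F^\delta/R$ and have linearly independent images in $S^\delta$. Put
\[
c(T)=\sum_{x\in[m]}x\cdot\col_T(x),\qquad r(T)=\sum_{x\in[m]}x\cdot\row_T(x),
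\]
where $\col_T(x)$ and $\row_T(x)$ are the indices of the column and the row containing $x$.

For spanning, we use downward induction on $c(T)$. By (G1) we may assume that the columns of $T$ increase. If $T$ is not standard, some entry $u$ exceeds its right neighbor $v$. Let $Z$ consist of $u$, the entries below $u$, $v$, and the entries above $v$. Then $|Z|=n+1$, and the elements of $Z$ in the left column exceed those in the right column. In $a_ZT$, the terms $\sgn(\sigma)\sigma T$ with $\sigma\in C_T$ are congruent to $T$ modulo $R$, and all other terms have $c(\sigma T)>c(T)$. So a positive integer multiple of $T$ is congruent to a combination of tableaux with larger $c$, as required.

For independence, note that $r(T)$ depends only on $\{T\}$. If $T$ is standard and $1\ne\sigma\in C_T$, then $r(\sigma T)<r(T)$ by the rearrangement inequality. Hence $e_T$ equals $\{T\}$ plus a combination of tabloids with smaller $r$. Distinct standard tableaux have distinct row tabloids, so their images are linearly independent.
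\end{proof}

\section{Relations of $\Lie_n(m)$}
We now prove the two-bracket identity. Let $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_{n-1}\}$ be disjoint sets of letters. The group $\Sg_{X\cup Y}$ acts on the free LAnKe on $X\cup Y$, and $(x\;y)$ denotes the transposition of $x$ and $y$.

\begin{lemma}\label{key}
Let $w=[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]$.
\begin{enumerate}
\item[\textup{(1)}] For every $y\in Y$ we have $w=\sum_{x\in X}(x\;y)w$.
\item[\textup{(2)}] For every $Z\subseteq X\cup Y$ with $|Z|=n+1$ we have $a_Zw=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $D_i(u)=[x_1,\dots,x_{i-1},u,x_{i+1},\dots,x_n]$ is a derivation. Hence
\begin{align*}
D_i[x_i,y_1,\dots,y_{n-1}]
&=[D_ix_i,y_1,\dots,y_{n-1}]+\sum_{j=1}^{n-1}[x_i,y_1,\dots,D_iy_j,\dots,y_{n-1}]\\
&=w-\sum_{y\in Y}(x_i\;y)w,
\end{align*}
where the sign comes from interchanging the arguments $x_i$ and $D_iy_j$. By (\ref{GJI}), the left hand sides for $i=1,\dots,n$ add up to $w$. Since $|Y|=n-1$, this gives
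\begin{equation}\label{summed}
\sum_{y\in Y}\Big(w-\sum_{x\in X}(x\;y)w\Big)=0.
\end{equation}
We claim that each summand is zero. Let $p_y=a_{X\cup\{y\}}/(n+1)!$. From the coset decomposition $a_{X\cup\{y\}}=\big(1-\sum_{x\in X}(x\;y)\big)a_X$ and from $a_Xw=n!\,w$, we see that the summand indexed by $y$ is $(n+1)p_yw$. The $\mathbb{Q}$-span of the orbit of $w$ is a finite dimensional rational representation of $\Sg_{X\cup Y}$, so it has an invariant positive definite inner product. Each $p_y$ is a self-adjoint idempotent on this space. Thus (\ref{summed}) yields
\[
0=\sum_{y\in Y}\langle p_yw,w\rangle=\sum_{y\in Y}\langle p_yw,p_yw\rangle,
\]
and $p_yw=0$ for all $y\in Y$.

(2) Fix $Z$. We prove the statement for all words in the orbit of $w$, by induction on the number of letters of the inner bracket that lie outside $Z$. After renaming letters, we may take the word to be $w$, so this number is $|X\setminus Z|$. As $|Z|>|X|$, there is a letter $y\in Z\cap Y$. Apply $a_Z$ to (1). Since $a_Z(x\;y)=-a_Z$ for $x\in X\cap Z$, we obtain
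\[
(1+|X\cap Z|)\,a_Zw=\sum_{x\in X\setminus Z}a_Z(x\;y)w.
\]
If $X\subseteq Z$, the sum is empty. Otherwise, each word $(x\;y)w$ in it has fewer inner letters outside $Z$, and the sum vanishes by induction.
\end{proof}

These identities hold in a free LAnKe, so they remain valid when arbitrary elements of any LAnKe are substituted for the $2n-1$ letters.

\begin{remark}
Part (1) is a known reformulation of (\ref{GJI}), see \cite[Appendix 1]{AI} and \cite[Section 3]{FHSW}. Equation (\ref{summed}) was derived by Brauner and Friedmann \cite[Section 3]{BF}, also by applying (\ref{GJI}) twice. They recover the individual summands by computing the eigenvalues of an operator, a step that we have replaced by the standard positivity argument for a sum of orthogonal projections. Part (2) can also be read off from the isomorphism $\rho_{n,2}\simeq S^{(2^{n-1},1)}$ of \cite{FHSW}, since the diagram of $(2^{n-1},1)$ has only $n$ rows.
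\end{remark}

\begin{definition}
A \textit{comb} is a word $[\cdots[[A_1],A_2],\dots,A_k]$, where $A_1$ is a list of $n$ letters and $A_2,\dots,A_k$ are lists of $n-1$ letters. Its \textit{$s$th bracket} is the subword $[\cdots[[A_1],A_2],\dots,A_s]$.
\end{definition}

Friedmann, Hanlon and Wachs \cite[Proposition 3.1]{FHW} deduced from the identity of Lemma \ref{key}(1) that combs span. The following is a variant of their argument.

\begin{lemma}\label{combs}
The space $\Lie_n(m)$ is spanned by combs, and even by those whose first letter is $m$.
\end{lemma}
\begin{proof}
Consider a word that uses every letter of $[m]$ once. We use downward induction on the number of brackets enclosing the letter $m$. If all $k$ brackets enclose $m$, then up to sign the word is a comb with first letter $m$. Otherwise, choose an outermost bracket $[u_1,\dots,u_n]$ among those not enclosing $m$. Up to sign, the bracket immediately around it is $[[u_1,\dots,u_n],v_1,\dots,v_{n-1}]$, where $m$ occurs in $v_1$. By Lemma \ref{key}(1), this subword equals
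\[
\sum_{i=1}^n[[u_1,\dots,u_{i-1},v_1,u_{i+1},\dots,u_n],u_i,v_2,\dots,v_{n-1}],
\]
and in each term one more bracket encloses $m$.
\end{proof}

\section{Main result for LAnKes}
We can now prove the theorem. By (\ref{beta}), the diagram $\beta(n,k)$ has $k$ columns, placed as follows:
\begin{itemize}
\item column $1$ has $n$ cells, in rows $k-1,\dots,k+n-2$;
\item column $s$, for $2\le s\le k$, has $n-1$ cells, in rows $k-s+1,\dots,k-s+n-1$.
\end{itemize}
Hence, for $1\le s<k$, columns $s$ and $s+1$ together occupy the $n$ rows $k-s,\dots,k-s+n-1$, and Proposition \ref{garnir} applies. Moreover, row $k-1$ has $\min(n,k)$ cells.

\begin{theorem}[{\cite[Theorem 6.1]{MS2}}]\label{main}
Let $n,k\ge2$ and $m=(n-1)k+1$.
\begin{enumerate}
\item[\textup{(1)}] The $\Sg_m$-module $\Lie_n(m)$ is a quotient of $S^{\beta(n,k)}$.
\item[\textup{(2)}] For $n\ge k$, every irreducible summand of $\Lie_n(m)$ has at least $k$ columns, that is, $\gamma_{n,k}=0$.
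\end{enumerate}
\end{theorem}
\begin{proof}
(1) For a tableau $T$ of shape $\beta(n,k)$ with columns $A_1,\dots,A_k$, each read from top to bottom, put
\[
h(T)=[\cdots[[A_1],A_2],\dots,A_k].
\]
This defines a map of $\Sg_m$-modules $h:F^{\beta(n,k)}\to\Lie_n(m)$, which is surjective by Lemma \ref{combs}. It kills the elements (G1), because the bracket is skew-symmetric.

Let $Z$ be a set of $n+1$ entries from columns $s$ and $s+1$ of $T$. The $(s+1)$st bracket of $h(T)$ is
\[
[[A_1],A_2]\quad\text{if } s=1,\qquad\qquad[[z,A_s],A_{s+1}]\quad\text{if } s>1,
\]
where $z$ is the $(s-1)$st bracket. In both cases it is obtained by substitution from the word $w$ of Lemma \ref{key}. The group $\Sg_Z$ permutes $n+1$ of its $2n-1$ arguments and leaves the rest of $h(T)$, including $z$, unchanged. By Lemma \ref{key}(2) and linearity of the outer brackets, $h(a_ZT)=a_Zh(T)=0$. So $h$ kills the elements (G2) as well, and by Proposition \ref{garnir} it induces a surjection
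\[
S^{\beta(n,k)}\to\Lie_n(m),\qquad e_T\mapsto h(T).
\]

(2) If $n\ge k$, then $\beta(n,k)$ has a row with $k$ cells. By (1) and complete reducibility, every irreducible summand of $\Lie_n(m)$ occurs in $S^{\beta(n,k)}$. It therefore has at least $k$ columns by Lemma \ref{longrow}.
\end{proof}

Together with (\ref{dec}), part (2) gives the stabilization theorem $\rho_{n,k}\simeq\beta_{n,k}$ for $n\ge k$ \cite[Theorem 1.4]{FHW}. We close with a variant of part (1) that comes from the same argument. Let
\[
\beta^-(n,k):=(k^{n-1},k-1,k-2,\dots,1)/(k-1,k-2,\dots,1),
\]
which is $\beta(n,k)$ with the top cell of its first column removed.

\begin{corollary}
The restriction of $\Lie_n(m)$ to $\Sg_{m-1}$ is a quotient of $S^{\beta^-(n,k)}$. In particular, $\dim\Lie_n(m)$ is at most the number of standard tableaux of shape $\beta^-(n,k)$.
\end{corollary}
\begin{proof}
Regard a tableau of shape $\beta^-(n,k)$ as one of shape $\beta(n,k)$ by writing $m$ in the removed cell. The restriction of $h$ to the span of these tableaux is a map of $\Sg_{m-1}$-modules. It is surjective by Lemma \ref{combs}, and it kills (G1) and (G2) by the previous proof. Any two adjacent columns of $\beta^-(n,k)$ still occupy exactly $n$ rows, so Proposition \ref{garnir} applies. Its proof also shows that the standard tableaux index a basis of $S^{\beta^-(n,k)}$.
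\end{proof}

For $n=2$ this bound is $k!$, which is the exact dimension of the Lie representation of $\Sg_{k+1}$.

\begin{thebibliography}{99}

\bibitem{ABW} K. Akin, D. A. Buchsbaum and J. Weyman, \textit{Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

\bibitem{AI} J. A. de Azc\'arraga and J. M. Izquierdo, \textit{$n$-ary algebras: a review with applications}, J. Phys. A \textbf{43} (2010), 293001.

\bibitem{BF} S. Brauner and T. Friedmann, \textit{A simplified presentation of Specht modules}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:1803.10918.

\bibitem{Fi} V. T. Filippov, \textit{$n$-Lie algebras}, Sibirsk. Mat. Zh. \textbf{26} (1985), no. 6, 126--140.

\bibitem{FHSW} T. Friedmann, P. Hanlon, R. P. Stanley and M. L. Wachs, \textit{On a generalization of $\Lie(k)$: a CataLAnKe theorem}, Adv. Math. \textbf{380} (2021), 107570; arXiv:1710.00376.

\bibitem{FHW} T. Friedmann, P. Hanlon and M. L. Wachs, \textit{On an $n$-ary generalization of the Lie representation and tree Specht modules}, arXiv:2402.19174.

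\bibitem{Ja} G. D. James, \textit{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{JP} G. D. James and M. H. Peel, \textit{Specht series for skew representations of symmetric groups}, J. Algebra \textbf{56} (1979), 343--364.

\bibitem{MMS} M. Maliakas, M. Metzaki and D.-D. Stergiopoulou, \textit{Presentations of Schur and Specht modules in characteristic zero}, arXiv:2312.05478.

\bibitem{MS1} M. Maliakas and D.-D. Stergiopoulou, \textit{On the free LAnKe on $3n-2$ generators: a theorem of Friedmann, Hanlon, Stanley and Wachs}, Electron. J. Combin. \textbf{33} (2026), no. 2, Paper P2.23.

\bibitem{MS2} M. Maliakas and D.-D. Stergiopoulou, \textit{On the action of the symmetric group on the free LAnKe: a question of Friedmann, Hanlon, Stanley and Wachs}, arXiv:2410.06979.

\end{thebibliography}

\end{document}
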